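\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{{\rm Prob}} \newcommand{\av}[1]{[#1]_{\rm av}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{Non-Gaussian distribution of entanglement pseudo-critical points\\
in the random transverse-field Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite sample of the random transverse-field Ising chain has a
pseudo-critical field $h_c(L)$ at which its position-averaged entanglement
entropy is largest. Numerical work led to the conclusion that this field is
log-normal, with a width of order $L^{-1/2}$. We prove the scaling of the
width and disprove the log-normal law. For large $L$, the probability that
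$\ln h_c(L)$ exceeds its bulk value by $xL^{-1/2}$ lies, for large $x$,
between $e^{-Cx\ln^2x}$ and $Ce^{-cx}$, and the same holds for the other
tail. The entropy maximum is therefore not equivalent to the definitions
based on the surface magnetization or on a soft mode. We also prove the
Refael--Moore law for the mean entropy, with a bounded remainder, at and
away from criticality. No renormalization hypothesis is used.
\end{abstract}

\maketitle

Two finite pieces of the same disordered material do not show a phase
transition at the same place. Each has its own pseudo-critical point,
usually read off from the peak of some response. The scatter of these points
controls the sample-to-sample fluctuations in the critical region, and is
therefore a basic ingredient of finite-size scaling in random systems
\cite{domany}.

For an infinite randomness fixed point \cite{fisher} this scatter was studied
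by Igl\'oi, Lin, Rieger and Monthus \cite{ilrm} in the random
transverse-field Ising chain. Two of their definitions, based on the surface
magnetization and on a soft mode, give the geometric mean of the couplings,
which is log-normal by the central limit theorem. The third uses the maximum
of the entanglement entropy and was treated numerically, for $L\le512$. They
concluded that all three lead to a log-normal law of width $L^{-1/\nu}$, with
$\nu=2$. Later work dealt with the entropy maximum of the pure chain
\cite{il}, with ladders \cite{ki} and with other estimators \cite{bs}.
Ref.~\cite{bs} finds numerically, in a constrained ensemble, that its
estimators correlate only weakly with the geometric mean. We know of no
analytic result on the position of the entropy maximum of a random sample.

The difficulty lies in the entropy itself. Its logarithmic growth
\cite{refael} and its distribution \cite{dmh} were derived by the strong
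disorder renormalization group (SDRG) and tested numerically \cite{laf,il}.
The rigorous results known to us concern other situations: area laws for
localized fermions \cite{eps}, a logarithmic lower bound for the random dimer
model \cite{mps}, and the SDRG for classical problems \cite{cheliotis,cgh}.
To locate the maximum to within $O(L^{-1/2})$ we need the entropy of the
quantum chain up to a bounded error, in almost every sample and for all
fields at once. In this paper we obtain such an estimate.

The model is
\be
H=-\sum_{l=1}^L J_l\sigma^x_l\sigma^x_{l+1}-h\sum_{l=1}^L\sigma^z_l
\ee
on a ring of even length $L$. The $\ln J_l$ are independent, identically
distributed, bounded and not constant. The disorder may be arbitrarily weak.
We choose units with $\av{\ln J}=0$, so that the bulk critical point is at
$\delta\equiv\ln h=0$. The field ranges over $|\delta|\le\delta_0$, for any
fixed $\delta_0\ge1$. Positive constants $c,C$ may change from line to line
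and depend only on $\delta_0$ and the law of $J$.

Let $S(\delta)$ be the ground-state entropy, in bits, of a block of $L/2$
spins. An overbar denotes the average over the $L$ positions of the block in
one sample. As in Ref.~\cite{ilrm}, $h_c(L)$ is a field that maximizes
$\overline S$; ties may be broken in any way. Put
$\xi_L=\sqrt L\,\ln h_c(L)$.

\stmt{Theorem 1}{For all $L$ and $x>0$,
\be
\Prob(|\xi_L|>x)\le Ce^{-cx}. \label{upper}
\ee
For all sufficiently large $x$ and either sign,
\be
\liminf_{L\to\infty}\Prob(\pm\xi_L>x)\ge e^{-Cx\ln^2x}. \label{lower}
\ee}

\stmt{Theorem 2}{For all $L$ and $|\delta|\le\delta_0$,
\be
\Big|\av{S(\delta)}-\tfrac13\ln\min\big(\sqrt L,\,1/|\delta|\big)\Big|\le C .
\ee}

Thus the tails are $\exp(-x^{1+o(1)})$ and not Gaussian. At $\delta=0$,
Theorem~2 reads $\av S=\frac{\ln2}{6}\log_2L+O(1)$, as predicted by Refael
and Moore \cite{refael}.

We first show that the entropy counts the zeros of a function of the energy.
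We then find the statistics of these zeros, which gives Theorem~2 and
Eq.~(\ref{upper}). Finally we construct the samples responsible for
Eq.~(\ref{lower}).

\paragraph{Entropy through the resolvent}
We use the standard free-fermion solution \cite{lsm}. There are $2L$ Majorana
\emph{sites}, with hoppings $t_{2l-1}=h$ and $t_{2l}=J_l$. Let $K$ be the real
antisymmetric matrix whose entries above the diagonal are $K_{j,j+1}=t_j$ and
$K_{1,2L}=t_{2L}$. Put $Q=K(K^TK)^{-1/2}$, let $P$ project on the $L$ sites
of the block, and put $X=PQ(1-P)$. Then $2S=\sum\phi(s)$, summed over the
singular values $s$ of $X$, where $\phi(s)$ is the binary entropy of
$(1+\sqrt{1-s^2})/2$. The function $\phi$ is increasing, and
$s^2\le\phi(s)\le\min(1,Cs)$. Hence, for any matrix $X'$,
\be
\|X\|_2^2\le 2S\le{\rm rank}\,X'+C\|X-X'\|_1 , \label{basic}
\ee
in terms of the Hilbert--Schmidt and trace norms.

Write $\eta=e^{-u}$ and $R=(\eta+K)^{-1}$, so that $\|R\|\le1/\eta$. With
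$\Sigma={\rm diag}\,(-1)^j$ we have $R^T=\Sigma R\Sigma$. The map
$\odd M=(M-\Sigma M\Sigma)/2$ keeps the entries between sites of opposite
parity and increases neither norm. Since
$Q=\pi^{-1}\int_0^\infty(R^T-R)\,d\eta$, we have $X=X_{\mathbb R}$, where
\be
X_I=-\frac2\pi\int_I\odd\big[\eta PR(1-P)\big]\,du . \label{XI}
\ee
For an arc $\Lambda$ of the ring, a superscript $\Lambda$ means that $K$ is
replaced by its restriction to $\Lambda$. On an arc the sign of the bond
$(2L,1)$ can be gauged away.

The determinant $Z(\Lambda)=\det(\eta+K^\Lambda)$ is a sum over matchings,
with weight $t_j^2$ per dimer and $\eta$ per unmatched site. By Cramer's
rule, $R_{ij}\det(\eta+K)$ is a sum over the two paths from $i$ to $j$. Each
path contributes the product of the entries of $-K$ along it, times $Z$ of
the remaining arc. For $i<j$ with $j-i$ odd, both terms are negative for
every $\eta$. The sign of an entry of $X_I$ is thus independent of $I$, and
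\be
\|X_{I_1\cup I_2\cup\cdots}\|_2^2\ge\sum_k\|X_{I_k}\|_2^2
\quad\text{for disjoint }I_k . \label{pos}
\ee
The same is true for every submatrix.

We will also use the identity
\be
PR(1-P)=PR\,[K,P]\,R(1-P). \label{comm}
\ee
The commutator is supported on the two bonds, or \emph{cuts}, at the ends of
the block. The trace norm of (\ref{comm}) is therefore at most $C\eta^{-2}$,
so $\|X_{(-\infty,1]}\|_1\le C$.

Low energies are governed by the usual random walk \cite{ir}, defined on any
arc by
\be
V(j+1)-V(j)=(-1)^j\ln t_j .
\ee
It is the sum of a centered walk $V_0$ and a monotone drift of $-\delta$ per
spin. Its \emph{range} on an arc is $\max V-\min V$. For $\Gamma\ge1$, a
\emph{piece} is an arc of at most $\Gamma^2$ sites on which $V$, read from
left to right, either never rises by more than $\Gamma/2$ or never falls by
more than $\Gamma/2$. Let $m_\Gamma(\Lambda)$ be the least number of pieces
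in a partition of $\Lambda$.

\stmt{Lemma 1}{Let $\Lambda$ be an arc or the ring. At most
$Cm_\Gamma(\Lambda)$ singular values of $K^\Lambda$ are $\le e^{-\Gamma}$,
and $\|X^\Lambda_I\|_1\le Cm_\Gamma(\Lambda)$ for
$I\subset[\Gamma,\infty)$.}

\pf By the spectral theorem, both quantities are at most
$\sum_E\min(1,e^{-\Gamma}/E)$, summed over the singular values of
$K^\Lambda$. By interlacing, deleting a bond changes this sum by at most 2.
Delete the bonds between pieces. Then detach at most one site at each end of
each piece, so that the remainder $B$ has even length and starts at an odd
site (if $V$ does not rise) or an even site (if $V$ does not fall).

By Cramer's rule, for $i<j$ the entry $(K^B)^{-1}_{ij}$ vanishes unless $i$
has the parity of the first site and $j$ the other parity. In that case its
modulus is $e^{V({\rm even})-V({\rm odd})}\le e^{\Gamma/2}$, where ``even''
and ``odd'' refer to $i$ and $j$. So $B$ contributes at most
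$\Gamma^4e^{-\Gamma/2}\le C$, and each detached site contributes 1. \epf

Label a cut as the bond $(0,1)$. A \emph{window} around it is
$\Lambda=\Lambda_-\cup\Lambda_+$, with $\Lambda_-=[1-n,0]$,
$\Lambda_+=[1,n]$ and $n\le L/2$. The windows of the two cuts of a block are
disjoint. A window \emph{screens} the scale $\Gamma$ if $V$ has range at
least $10\Gamma$ on each half.

\stmt{Lemma 2}{If windows $\Lambda,\Lambda'$ at the two cuts screen $\Gamma$,
then $\|X_I-X^\Lambda_I-X_I^{\Lambda'}\|_1\le Ce^{-\Gamma}$ for all
$I\subset[\Gamma,2\Gamma]$.}

\pf The end-to-end entry of the resolvent of an arc $B$ has modulus
$\prod_Bt_j/Z(B)$. Choose $B\subset\Lambda_+$ with an odd end within one step
of the maximum of $V$ and an even end within one step of the minimum. Keeping
only the perfect matching in $Z(B)$ bounds this entry by
$e^{V({\rm even})-V({\rm odd})}\le Ce^{-10\Gamma}$. Since $Z$ can only
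decrease when bonds are deleted, the end-to-end entry for $\Lambda_+$ is at
most $C\eta^{-2}e^{-10\Gamma}$. The same holds for $\Lambda_-$.

Let $e_j$ be the unit vector at site $j=0$ or $1$. By the resolvent identity,
$R^\Lambda e_j$ is at most $C\eta^{-3}e^{-10\Gamma}$ at both ends of
$\Lambda$. Applying $\eta+K$ to this vector gives
$\|Re_j-R^\Lambda e_j\|\le C\eta^{-4}e^{-10\Gamma}$, and likewise for $R^T$.
By Eq.~(\ref{comm}), the error in the integrand of (\ref{XI}) is at most
$C\eta^{-4}e^{-10\Gamma}\le Ce^{-2\Gamma}$. \epf

\paragraph{Entropy through the zeros of a single function}
For a window define
\be
a_-=R^{\Lambda_-}_{00},\quad a_+=R^{\Lambda_+}_{11},\quad
\alpha_\pm=\ln a_\pm,\quad w(u)=\ln t_0+\tfrac12(\alpha_-+\alpha_+).
\ee
Let $f_-$ and $f_+$ be the unit vectors along $R^{\Lambda_-}e_0$ and
$(R^{\Lambda_+})^Te_1$. The identity
$(\eta+\eta')R(\eta)^TR(\eta')=R(\eta)^T+R(\eta')$ shows that the squared
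norms before normalization are $a_\pm/\eta$. Together with
$R^T\Sigma R=\Sigma R^2$ it also gives
\be
\langle f_\pm(u),f_\pm(v)\rangle=
\frac{\cosh\frac12[\alpha_\pm(u)-\alpha_\pm(v)]}{\cosh\frac12(u-v)},\qquad
\langle f_\pm,\Sigma f_\pm\rangle=\mp\alpha_\pm'(u). \label{overlap}
\ee
In particular $|\alpha_\pm'|\le1$ and $|w'|\le1$.

By the Schur complement formula, the $(\Lambda_-,\Lambda_+)$ block of
$\eta R^\Lambda$ is $-f_-f_+^T\,t_0\sqrt{a_-a_+}/(1+t_0^2a_-a_+)$. Therefore,
up to a sign and a transposition,
\be
X_I^\Lambda=\frac1\pi\int_I\frac{\odd(f_-f_+^T)}{\cosh w(u)}\,du .
\label{sech}
\ee

The function $w$ has a simple geometric meaning. Set $V(0)=0$ and interpolate
$V$ linearly. Follow it to the right ($+$) or left ($-$) of the cut until the
interval of visited heights has length $u$. Call the midpoint of that
interval $\mu_\pm(u)$. These functions are piecewise linear, with slopes of
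modulus $1/2$. Put $\omega=\mu_+-\mu_-$.

\stmt{Lemma 3}{If $V$ has range at least $u>0$ on both halves, then
$|w(u)-\omega(u)|\le\ln n+C_0$, for a constant $C_0$.}

\pf The idea is to compare a Riccati recursion with a reflected walk, as is
done for the classical random-field chain in Ref.~\cite{cgh}. The numbers
$b_j=R^{[j,n]}_{jj}$ obey $1/b_j=\eta+t_j^2b_{j+1}$. For
$z_j=V(j)-\frac12(-1)^j\ln b_j$ this becomes
\be
e^{\mp2z_j}=e^{\mp2z_{j+1}}+e^{-u\mp2V(j)},
\ee
with the upper signs for odd $j$, and no first term for $j=n$.

On the stretch that defines $\mu_+$ we have $|V-\mu_+|\le u/2$. At an even
site next to the maximum of this stretch, the recursion gives
$z_j\ge\mu_+-C$. On the way from there to the cut, $e^{-2z}$ does not grow at
even sites and grows by at most $Ce^{-2\mu_+}$ at each odd site. Thus
$z_1\ge\mu_+-\frac12\ln n-C$. Starting from the minimum gives the opposite
bound. In the same way, $z_0=-\frac12\ln a_-$ is within $\frac12\ln n+C$ of
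$\mu_-$. Finally, $w=z_1-z_0$. \epf

Fix $I=[\Gamma,2\Gamma]$ and a margin $\lambda\ge1$. The \emph{levels} of a
window are $\Gamma$, $2\Gamma$ and the numbers $-\ln E$, where $E$ runs over
the non-zero singular values of $K$ restricted to $\Lambda_-$,
$\Lambda_-\setminus\{0\}$, $\Lambda_+$ and $\Lambda_+\setminus\{1\}$. The
window is \emph{clean} if $|w|\ge2\lambda$ at every level within distance
$\lambda$ of $I$.

\stmt{Lemma 4}{Let the window be clean and let
$\epsilon=n\Gamma^2e^{-\lambda}$ be small enough. Then the zeros of $w$ in
$I$ are simple and are separated from each other by levels. If there are $N$
of them, $X_I^\Lambda$ is within $C\epsilon$ in trace norm of a matrix of
rank at most $N$. Moreover, there are disjoint intervals
$I_1,\dots,I_N\subset I$ with $\|X^\Lambda_{I_k}\|_2\ge1-C\epsilon$.}

\pf Remove from $I$ the open $\lambda$-neighborhoods of the levels. On these
$|w|\ge\lambda$. Let $I'$ be a remaining interval. Since
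$a_+=Z(\Lambda_+\setminus\{1\})/Z(\Lambda_+)$, the slope $\alpha_+'$ is the
difference of the sums $\sum_E\eta^2/(\eta^2+E^2)$ for these two arcs. On
$I'$ every term is within $e^{-2\lambda}$ of 0 or 1. Non-zero singular values
come in pairs, and the lengths of the arcs differ by one. So $\alpha_+'$ is
within $2ne^{-2\lambda}$ of a fixed odd integer, which must be $\pm1$. The
same holds for $\alpha_-'$.

If the two integers differ, $w$ is almost constant and $|w|\ge\lambda-1$ on
$I'$. If they agree, $w$ is monotone on $I'$. It then either stays outside
$(-\lambda,\lambda)$ or crosses this interval once, with a slope of modulus
$1-O(ne^{-2\lambda})$. In the case of a crossing, Eq.~(\ref{overlap}) shows
that $f_-$ and $f_+$ are constant and lie on opposite sublattices, up to
$C\sqrt{n\Gamma}e^{-\lambda}$. Since $\int dw/\cosh w=\pi$, Eq.~(\ref{sech})
gives $X^\Lambda_{I'}=f_-f_+^T$ to the same accuracy. There are at most
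$\Gamma$ crossings, and the rest of $I$ contributes at most
$C\Gamma e^{-\lambda}$. \epf

Each zero thus carries half a bit. It plays the part of an SDRG decimation
across the cut.

\paragraph{Statistics of the zeros}
We need four estimates on the walk. In the last two, $\mu_+$ and $\mu_-$ are
defined from independent infinite walks.

\stmt{Lemma 5}{For $k\ge C(1+|\Lambda|/\Gamma^2)$, and for any arc of $n$
sites,
\begin{align}
&\Prob\big(\max_\delta m_\Gamma(\Lambda)>k\big)\le e^{-c\Gamma^2k^2/|\Lambda|},
\label{P1}\\
&\Prob(\text{range of $V$ on the arc}<11\Gamma\text{ for some }\delta)
\le Ce^{-cn/\Gamma^2}. \label{P2}
\end{align}
For $\delta=0$, $u\in[\Gamma/2,3\Gamma]$, $1\le\tau\le\Gamma$ and real $z$,
\begin{align}
&\Prob(|\mu_\pm(u)-z|\le\tau)\le C\tau/\Gamma, \label{P3}\\
&\Prob\big(\omega(u)\,\omega(u+\tau)<0\big)
=\frac{\tau}{3u}+O\Big(\frac{\tau^2}{\Gamma^2}+\frac1\Gamma\Big). \label{P4}
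\end{align}}

The Brownian rate $1/(3u)$ is known from the Sinai model
\cite{dmf,cheliotis}. We include its short derivation because we need the
error term.

\pf Cut $\Lambda$ from left to right into maximal arcs on which $V_0$ has
range at most $\Gamma/2$. After at most $C|\Lambda|/\Gamma^2$ further cuts,
these arcs are pieces for every $\delta$. If $m_\Gamma>k$, at least half of
the first $k/2$ arcs have length at most $4|\Lambda|/k$. By Hoeffding's
maximal inequality, each arc is this short with conditional probability at
most $2e^{-c\Gamma^2k/|\Lambda|}$. A union bound over at most $2^k$ choices
gives (\ref{P1}).

For even $b$, the second difference $V(0)-2V(b)+V(2b)$ is independent of
$\delta$. For $b\simeq C\Gamma^2$ its modulus exceeds $22\Gamma$ with
probability at least $1/2$, by the central limit theorem. Using disjoint
stretches gives (\ref{P2}).

Let $|z|<u/2$. The event that the walk leaves $(z-u/2,z+u/2)$ at the top
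contains $\{\mu_\pm(u)>z\}$ and is contained in $\{\mu_\pm(u)\ge z\}$. By
optional stopping its probability is $1/2-z/u+O(1/\Gamma)$. This gives
(\ref{P3}). For two such events, either the intervals are nested, and we
apply optional stopping twice, or one event implies the other. So the
quadrant probabilities of $(\mu_\pm(u),\mu_\pm(u+\tau))$ are within
$O(1/\Gamma)$ of their Brownian values. Replacing the two walks one at a time
reduces (\ref{P4}) to Brownian motion.

A Brownian motion has minimum in $dm$ before it hits $b>0$ with probability
$b\,dm/(b-m)^2$. Hence the density for $\mu_\pm(u)=z$ with slope $s/2$,
$s=\pm1$, is $(1/2+sz/u)/u$ on $|z|<u/2$. Given the past, the slope reverses
before $u+\tau$ with probability $\tau/(u+\tau)$. A sign change requires
$|\omega(u)|\le\tau$, so reversals contribute $O(\tau^2/u^2)$. Without a
reversal, $\mu_+$ and $\mu_-$ must be within $\tau$ and moving towards each
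other. This has probability
\[
2\tau\int_{-u/2}^{u/2}\Big(\frac14-\frac{z^2}{u^2}\Big)\frac{dz}{u^2}
+O(\tau^2/u^2)=\frac\tau{3u}+O(\tau^2/u^2).
\]
\epf

Call $D\in\{1,\frac12,\frac14,\dots\}$ \emph{admissible} if
$x_D\equiv D\sqrt L\ge16$. Fix such a $D$. We treat all $|\delta|\le D$
together. For $\Gamma=1,2,4,\dots$ put $\gamma=\Gamma D$. When $\gamma<1$,
set
\be
\rho=\max(\gamma,\Gamma^{-1/2}),\qquad\lambda=\Gamma\rho^{1/2},\qquad
n=\lfloor\Gamma^2\rho^{-1/4}\rfloor .
\ee
Then $n\le L/2$, $\lambda\ge\Gamma^{3/4}$ and $nD\le\lambda\rho^{1/4}$. Every
positive power of $\rho$ has a bounded sum over these scales.

Divide $[\Gamma,2\Gamma]$ by a grid of spacing $\tau\in[\lambda/2,\lambda]$.
A block is \emph{good} at scale $\Gamma$ if $\rho$ is below a small constant
and both of its windows satisfy, at $\delta=0$:
\begin{enumerate}
\item[(a)] $V$ has range at least $11\Gamma$ on each half;
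\item[(b)] $|w|\ge3\lambda$ at every level in $[\Gamma/2,3\Gamma]$;
\item[(c)] $|\omega|>\ln n+C_0$ at every grid point.
\end{enumerate}
Otherwise the block is \emph{bad}. For a good block, let $N_\Gamma$ be the
total number of zeros of $w$ in $[\Gamma,2\Gamma]$ in the two windows, at
$\delta=0$. For a bad block put $N_\Gamma=0$.

\stmt{Lemma 6}{For every $|\delta|\le D$, the windows of a good block screen
$\Gamma$, are clean, and have $N_\Gamma$ zeros in total. Moreover,
\be
N_\Gamma\le2\rho^{-1/2},\qquad\Prob({\rm bad})\le C\rho^{1/4},\qquad
\av{N_\Gamma}=\tfrac23\ln2+O(\rho^{1/8}). \label{good}
\ee}

\pf We may assume that $\rho$ is small. Switching on $\delta$ changes $V$ and
each $\ln Z$, and hence $w$, by at most $CnD\ll\lambda$. It replaces
$K^\Lambda$ by $\Theta K^\Lambda\Theta$, with $\Theta$ positive and diagonal
and $|\ln\Theta_{jj}|\le nD$. So the levels also move by at most $CnD$, and
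the windows screen and are clean. A clean window with $N$ zeros has $N+1$
levels in $[\Gamma,2\Gamma]$ at which $w$ alternates in sign, with
$|w|\ge2\lambda$. Applying this at both fields shows that the number of zeros
is unchanged. The zeros are at least $4\lambda$ apart, which bounds
$N_\Gamma$.

Condition (a) fails with probability at most $C\exp(-c\rho^{-1/4})$, by
(\ref{P2}). By Lemma~1 and (\ref{P1}), the mean number of levels in
$[\Gamma/2,3\Gamma]$ is at most $C\rho^{-1/4}$. The levels of one half are
independent of the midpoint function of the other half. By Lemma~3 and
(\ref{P3}), each level therefore violates (b), while (a) holds, with
conditional probability at most $C\lambda/\Gamma=C\rho^{1/2}$. Condition (c)
fails with probability at most $C(\ln n)/\lambda\le C\rho$. This proves the
second bound.

For a good block, $N_\Gamma$ equals the number $\tilde N$ of sign changes of
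$\omega$ along the grid, summed over the two cuts. By (\ref{P4}),
$\av{\tilde N}=\frac23\ln2+O(\rho^{1/2})$. Next, $\tilde N$ is at most 2 plus
the number of slope reversals of the four midpoint functions. After any
reversal the walk extends its range to $2\Gamma$ without a further one with
probability at least $1/3$, by optional stopping. Thus
$\av{\tilde N^2}\le C$. By the Cauchy--Schwarz inequality, the bad event
contributes $O(\rho^{1/8})$ to $\av{\tilde N}$. \epf

\paragraph{Rounding of the average entropy}
We now average over positions. An event attached to a block has \emph{reach}
$d$ if it depends only on couplings within $d$ sites of the two cuts. The $L$
translates of such an event can be split into $\chi\le Cd$ classes, each
consisting of independent events. This device is taken from
Ref.~\cite{janson}.

\stmt{Lemma 7}{For $r=1,2,4,\dots$ let $E_r$ have reach $r\ell$ and
probability $p_r\le Cpe^{-cr}$. Put $Y=\sum_rr\,1(E_r)$. Then $\av Y\le Cp$.
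For $s\ge1$ we have $\overline Y\le C(p+s^2\ell/L)$ with probability at least
$1-Ce^{-cs}$.}

\pf H\"older's inequality over the classes shows that the mean of
$\exp[\theta L\,\overline{1(E_r)}/\chi]$ is at most
$\exp(Lp_re^\theta/\chi)$. With probability at least $1-e^{-s}$ we thus have
$\theta\,\overline{1(E_r)}\le p_re^\theta+\chi s/L$. Take $\theta=cr/2$ and
sum over $r\le s$. The terms with $r>s$ have total mean at most
$Cpe^{-cs/2}$, and Markov's inequality applies to them. \epf

\stmt{Proposition}{Let $D$ be admissible and put $X^D=X_{[1/D,\infty)}$.
Outside an event of probability $Ce^{-cx_D}$,
\begin{align}
\tfrac12\overline{\|X^D\|_2^2}-C\le\overline S-\tfrac13\ln\tfrac1D
&\le C+C\,\overline{\|X^D\|_1}&&\text{for all }|\delta|\le D, \label{A}\\
\overline{\|X^D\|_1}&\le C&&\text{for all }|\delta|\ge D/2. \label{B}
\end{align}
These inequalities also hold between disorder averages. For $D=1$,
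Eq.~(\ref{A}) holds for all $|\delta|\le\delta_0$.}

\pf \emph{A rough bound at each scale.} Put $\ell=\Gamma^2$ if $\gamma<1$ and
$\ell=50\Gamma/D$ if $\gamma\ge1$. In the second case we consider only
$|\delta|\ge D/2$. For each $r=1,2,4,\dots$ there is an event $F_r$ of reach
$r\ell$ such that
\be
\Prob(F_r)\le Ce^{-cr\max(1,\gamma)},\qquad
\sup_\delta\|X_{[\Gamma,2\Gamma]}\|_1\le Cr\ \text{ outside }F_r .
\label{rough}
\ee
If $r\ell>L/2$, this is Lemma~1 and (\ref{P1}) for the ring. Otherwise apply
Lemmas~1 and 2 and (\ref{P1}) to windows with $n=r\ell$, and include the
failure of screening in $F_r$. For $\gamma<1$ this failure is bounded by
(\ref{P2}). For $\gamma\ge1$ the drift over a half window is at least
$12r\Gamma$. Failure then needs an increment of $V_0$ of size $2r\Gamma$,
which has probability at most $Ce^{-cr\gamma}$.

\emph{Scales with $\gamma<1$.} Let
$Y_\Gamma=\sup_\delta\|X_{[\Gamma,2\Gamma]}\|_1$ for a bad block and
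$Y_\Gamma=0$ for a good one. The errors in Lemmas~2 and 4 are summable over
zeros and scales. So Eqs.~(\ref{basic}) and (\ref{pos}) and Lemma~6 give, for
every block and all $|\delta|\le D$,
\be
\|X^D\|_2^2-C\le2S-\sum_{\gamma<1}N_\Gamma
\le C+C\sum_{\gamma<1}Y_\Gamma+C\|X^D\|_1 . \label{sandwich}
\ee
For the lower bound we applied (\ref{pos}) to the submatrix of each window.

Hoeffding's inequality for variables that split into $Cn$ independent classes
\cite{janson} gives
\[
\Prob\big(|\overline{N_\Gamma}-\av{N_\Gamma}|>\rho^{1/8}\big)
\le2e^{-c\rho^{5/4}L/n}\le2e^{-cx_D^2\gamma^{-1/2}} .
\]
Next let $E_1$ be the bad event and put $E_r=E_1\cap F_r$ for $r\ge2$. Then
$Y_\Gamma\le C\sum_rr1(E_r)$. By (\ref{good}) and (\ref{rough}), Lemma~7
applies with reach $rn$ and $p=\rho^{1/8}$. The choice $s=x_D\gamma^{-1/2}$
gives $\overline{Y_\Gamma}\le C(\rho^{1/8}+\gamma^{3/4})$. Summed over the
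scales, the errors are bounded and the exceptional probabilities add up to at
most $Ce^{-cx_D}$. This proves (\ref{A}). For $D=1$ there are no such scales,
and no restriction on $\delta$ is needed.

\emph{Scales with $\gamma\ge1$.} Let $\Gamma_1$ be the largest power of two
not exceeding $DL/100$. For $1/D\le\Gamma<\Gamma_1$, call a block good if
$V_0$ has range at most $\Gamma/4$ on both windows with $n=\ell$. This fails
with probability at most $Ce^{-c\gamma}$.

The windows of a good block screen $\Gamma$. For $\delta\ge D/2$ they have
$\mu_+\le\Gamma/4-u/2$ and $\mu_-\ge u/2-\Gamma/4$, and the mirror statement
holds for $\delta\le-D/2$. Thus $|\omega|\ge\Gamma/2$ on $[\Gamma,2\Gamma]$.
Lemmas~2 and 3 and Eq.~(\ref{sech}) give
$\|X_{[\Gamma,2\Gamma]}\|_1\le C\Gamma^3e^{-\Gamma/2}$, which is summable.

For bad blocks define $Y_\Gamma$ and $E_r$ as before. Then
$\gamma Y_\Gamma\le C\sum_r r\gamma\,1(E_r)$, and $E_r$ has reach
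$50r\gamma/D^2$ and probability at most $Ce^{-cr\gamma}$. Apply Lemma~7 with
$r\gamma$ as the index, $p=1$ and $s=x_D\gamma^{1/4}$. It gives
$\overline{Y_\Gamma}\le C\gamma^{-1/2}$. These errors and their exceptional
probabilities are summable as before.

Finally, $\Gamma_1^2/L\ge cx_D^2$. By Lemma~1 and (\ref{P1}),
$\sup_\delta\|X_{[\Gamma_1,\infty)}\|_1$ has bounded mean, and it is bounded
for all blocks outside an event of probability $e^{-cx_D^2}$. This proves
(\ref{B}). Using means in place of the deviation bounds gives the statement
on disorder averages. \epf

\noindent{\it Proof of Theorem 2.} If $D/2\le|\delta|\le D$ for an admissible
$D$, or if $D=1$ and $|\delta|\ge1/2$, combine (\ref{A}) and (\ref{B}). For
smaller $|\delta|$ take the least admissible $D$, so that $x_D<32$. Then
$\av{\|X^D\|_1}\le C$ by Lemma~1 and (\ref{P1}), and (\ref{A}) applies. Sizes
$L<256$ are absorbed in $C$. \epf

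\noindent{\it Proof of Eq.~(\ref{upper}).} We may assume
$C\le x\le\delta_0\sqrt L$. Apply the Proposition to all admissible
$D\ge\min(1,x/\sqrt L)$. Outside an event of probability $Ce^{-cx}$,
\be
\overline S(\delta)\le\tfrac13\ln(\sqrt L/x)+C
\quad\text{for all }|\delta|\ge x/\sqrt L . \label{far}
\ee
Now use (\ref{A}) with $x/(2M)<x_D\le x/M$, where $M$ is a large constant. It
gives $\overline S(0)\ge\frac13\ln(M\sqrt L/x)-C$ outside an event of
probability $Ce^{-cx/M}$. For $M$ large enough this exceeds the bound in
(\ref{far}). \epf

\paragraph{Pseudo-critical points through rare regions}
Shifting the critical point of the whole sample by $x/\sqrt L$ costs a
probability of order $e^{-Cx^2}$. It is cheaper to shift a fraction of about
$1/x$ of the ring and to place about $x$ nested bonds around it. Such nested
structures are known as rainbows \cite{rainbow}. We now use one to prove
Eq.~(\ref{lower}) for the positive tail. The negative tail is obtained by
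reversing the sign of $\delta_*$ below.

Fix a large constant $B$, then a large $x$, and let $L\to\infty$. The
constants $c,C$ do not depend on $B$. Put
\[
A=\sqrt L/x,\qquad\delta_*=2/A,\qquad k=\lceil Bx\ln x\rceil,\qquad
q=\lceil k\ln x\rceil ,
\]
and choose $D$ with $x^2\le x_D<2x^2$. Let $\kappa=C_1\ln x$. Call an arc
\emph{regular} if, for every power of two $\Gamma\in[1/D,\sqrt L]$,
\begin{enumerate}
\item[(i)] $V$ has range at least $10\Gamma$ on each sub-arc of
$\kappa\Gamma^2$ sites, for all $\delta$;
\item[(ii)] $V_0$ has range at most $\Gamma/2$ on each sub-arc of at most
$\Gamma^2/\kappa$ sites.
\end{enumerate}
It suffices to test $O(\kappa x^4\ln x)$ sub-arcs, of half the length in (i)
and twice the length in (ii). By (\ref{P2}) and Hoeffding's inequality, each
test fails with probability at most $Ce^{-c\kappa}$. For a large constant
$C_1$, any given arc is therefore regular with probability at least
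$1-x^{-10}$.

\emph{The rare event.} A \emph{slot} consists of $\lfloor A^2\rfloor$
consecutive spins, so the ring holds about $x^2$ slots. Fix an arc $\cal A$
made of $q$ central slots and $k$ further slots on each side. On $\cal A$ let
$W=V/A$, taken at the field $\delta_*$ and started from 0. Put
\[
y_j=2+j/k,\qquad d_j=(-1)^j/(4k),\qquad j=1,\dots,k .
\]
Let $\cal E$ be the event that
\begin{itemize}
\item each slot of $\cal A$ is regular, and so is the complement of $\cal A$;
\item $|W|<1/2$ at the end of each slot, and $|W|<1$ throughout the central
slots;
\item in the $j$-th slot to the right (upper signs) or left (lower signs) of
the central part, $\min W$ and $\max W$ are within $1/(40k)$ of
$-y_j\pm d_j$ and $y_j\pm d_j$, respectively.
\end{itemize}
By Donsker's theorem, $W$ on one slot converges to a Brownian motion on a
unit interval, with drift $-2$ and variance $\av{\ln^2J}$. Its minimum,
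maximum and endpoint have a joint density that is continuous and positive in
the interior of the allowed region. Given the slots to its left, a central
slot thus meets its conditions with probability at least $c$. An outer slot
does so with probability at least $c/k^2-x^{-10}\ge c/(2k^2)$. Hence, for
large $L$,
\be
\Prob({\cal E})\ge\tfrac12\,c^{\,q}(c/k^2)^{2k}\ge e^{-CBx\ln^2x}.
\label{cost}
\ee

\emph{The entropy at $\delta_*$.} On $\cal E$, the height intervals covered
by successive outer slots are nested. For every cut in the central part,
$\mu_\pm(2y_jA)$ therefore lies within $A/(20k)$ of the height $W=\pm d_j$.
So $\omega(2y_jA)$ has sign $(-1)^j$ and modulus at least $A/(4k)$. Take
$\Gamma=7A/2$, $n=L/2$ and $\lambda=L^{1/4}$. By Lemma~3, $w$ has at least
$k-1$ zeros in $[\Gamma,2\Gamma]$.

We check screening and cleanness without conditioning on $\cal E$. The drift
over a half window is about $x\sqrt L/2$. So all windows screen $\Gamma$,
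outside an event of probability $Ce^{-cx^2}$. The mean number of levels in
$[\Gamma/2,3\Gamma]$ is at most $Cx^2$. By Donsker's theorem and the exit
description in Lemma~5, $\mu_\pm(u)/A$ has a continuous limit law at fixed
$u/A$. As $\mu_\pm$ is Lipschitz, $\Prob(|\mu_\pm(u)-z|\le3\lambda)\to0$
uniformly in $z$ and in $u\in[\Gamma/2,3\Gamma]$. The argument used for
condition (b) in Lemma~6 now shows that a given window screens without being
clean with probability $o(1)$. By Markov's inequality, the fraction of such
windows tends to zero in probability as $L\to\infty$.

The central part contains a fraction $q/x^2+o(1)$ of the cuts. Lemmas~2 and 4
and Eq.~(\ref{pos}) give $\overline{\|X^D\|_2^2}\ge qk/(2x^2)$. By (\ref{A}),
\be
\overline S(\delta_*)\ge\tfrac13\ln\tfrac1D+\tfrac14B^2\ln^3x-C
\label{peak}
\ee
on $\cal E$, apart from an event of probability $Ce^{-cx^2}+o(1)$.

\emph{The entropy at $\delta\le1/A$.} Assume $\cal E$, and let
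$\Gamma\in[1/D,\sqrt L]$ be a power of two. On $\cal A$ the walk $V$ is the
sum of $AW$, with $|W|\le4$, and an upward drift of at least $1/A$ per spin.

First, $V$ has range at least $10\Gamma$ on every arc of $120\kappa\Gamma^2$
sites. Indeed, such an arc has a sub-arc of $40\kappa\Gamma^2$ sites that lies
entirely outside or entirely inside $\cal A$. Condition (i) applies if it
lies outside, or if $\kappa\Gamma^2$ sites fit into one slot. In the
remaining case $\kappa\Gamma^2\ge A^2$, and $V$ rises by at least
$19\kappa\Gamma^2/A-8A\ge10\Gamma$.

Second, every arc of $C\kappa\Gamma^2$ sites has $m_\Gamma\le C\kappa^2$.
Outside $\cal A$ this follows from (ii). Inside $\cal A$ it also follows from
(ii) if $\Gamma<16A$, because the arc then meets only $C\kappa$ slots. If
$\Gamma\ge16A$, the walk never falls by more than $8A\le\Gamma/2$ in
$\cal A$.

Lemmas~1 and 2 now bound the contribution of each scale to $\|X^D\|_1$ by
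$C\kappa^2$. When the windows do not fit, we apply Lemma~1 to the whole ring.
We do the same at the largest scale, with $I=[\Gamma,\infty)$. There are
$O(\ln x)$ scales. Using (\ref{A}) for $\delta\ge-D$, and (\ref{far}) with
$x_D$ in place of $x$ for $\delta<-D$, we obtain
\be
\overline S(\delta)\le\tfrac13\ln\tfrac1D+C\ln^3x
\quad\text{for all }\delta\le x/\sqrt L \label{rest}
\ee
on $\cal E$, apart from an event of probability $Ce^{-cx^2}$.

For $B$ large, the bound (\ref{peak}) exceeds (\ref{rest}), and so $\xi_L>x$.
The exceptional probabilities are negligible compared with (\ref{cost}). This
proves Eq.~(\ref{lower}) and completes the proof of Theorem~1. \epf

\paragraph{Failure of the log-normal law}
By Eq.~(\ref{upper}), every moment of $\xi_L$ is bounded uniformly in $L$. By
Eq.~(\ref{lower}), its variance stays away from zero. For large $L$ the
standard deviation therefore satisfies
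\be
cL^{-1/2}\le\Delta\ln h_c(L)\le CL^{-1/2},
\ee
which proves $\nu=2$ for the entropy maximum. Every subsequential limit law
of $\xi_L$ inherits both tail bounds and so is not Gaussian. By the
convergence of types theorem, no other centering or rescaling of
$\ln h_c(L)$ gives a non-degenerate Gaussian limit either.

The other two definitions of Ref.~\cite{ilrm} give the scaled variable
$\zeta_L=L^{-1/2}\sum_l\ln J_l$, for which
$\Prob(|\zeta_L|>x)\le2e^{-cx^2}$. It follows that $\xi_L-\zeta_L$ also obeys
Eq.~(\ref{lower}). With a probability that does not vanish as $L\to\infty$,
the definitions thus differ by as much as the width of the distribution. The
reason is that the entropy depends on the spatial order of the couplings,
whereas their geometric mean does not.

These results do not exclude a nearly Gaussian center, as seen in
Ref.~\cite{ilrm}, and we have not estimated the sizes at which the tails
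become visible. We have also not shown that the limit law is unique, nor
found the logarithmic factor in its tail. For the mean shift we obtain only
$|\av{\ln h_c(L)}|\le CL^{-1/2}$. Since Lemmas~1--4 are deterministic and
hold for any hoppings bounded away from zero and infinity, they may also be
useful for chains with correlated or aperiodic couplings.

\begin{thebibliography}{99}
\bibitem{domany} S. Wiseman and E. Domany, Phys. Rev. Lett. {\bf 81}, 22
(1998); A. Aharony and A. B. Harris, Phys. Rev. Lett. {\bf 77}, 3700 (1996).
\bibitem{fisher} D. S. Fisher, Phys. Rev. B {\bf 51}, 6411 (1995).
\bibitem{ilrm} F. Igl\'oi, Y.-C. Lin, H. Rieger and C. Monthus,
Phys. Rev. B {\bf 76}, 064421 (2007); arXiv:0704.1194.
\bibitem{il} F. Igl\'oi and Y.-C. Lin, J. Stat. Mech. P06004 (2008).
\bibitem{ki} I. A. Kov\'acs and F. Igl\'oi, arXiv:0909.4442.
\bibitem{bs} F. Belch\'{\i} and N. Statuto, arXiv:2611.14797.
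\bibitem{refael} G. Refael and J. E. Moore, Phys. Rev. Lett. {\bf 93}, 260602
(2004).
\bibitem{dmh} M. Fagotti, P. Calabrese and J. E. Moore, Phys. Rev. B
{\bf 83}, 045110 (2011); T. Devakul, S. N. Majumdar and D. A. Huse,
arXiv:1612.02012.
\bibitem{laf} N. Laflorencie, arXiv:cond-mat/0504446.
\bibitem{eps} A. Elgart, L. Pastur and M. Shcherbina, arXiv:1601.00294.
\bibitem{mps} P. M\"uller, L. Pastur and R. Schulte, arXiv:1903.05057.
\bibitem{cheliotis} D. Cheliotis, arXiv:math/0310306.
\bibitem{cgh} O. Collin, G. Giacomin and Y. Hu, arXiv:2305.12413 and
arXiv:2401.03927.
\bibitem{lsm} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) {\bf 16},
407 (1961); I. Peschel, J. Phys. A {\bf 36}, L205 (2003); G. Vidal,
J. I. Latorre, E. Rico and A. Kitaev, Phys. Rev. Lett. {\bf 90}, 227902
(2003). For the inhomogeneous ring see Sec.~2 of Ref.~\cite{il}.
\bibitem{ir} F. Igl\'oi and H. Rieger, arXiv:cond-mat/9709260.
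\bibitem{dmf} P. Le Doussal, C. Monthus and D. S. Fisher, Phys. Rev. E
{\bf 59}, 4795 (1999).
\bibitem{janson} S. Janson, Random Struct. Algorithms {\bf 24}, 234 (2004).
If $L$ variables with values in $[0,b]$ split into $\chi$ classes of
independent variables, their average differs from its mean by more than $t$
with probability at most $2\exp[-2t^2L/(\chi b^2)]$.
\bibitem{rainbow} G. Vitagliano, A. Riera and J. I. Latorre, New J. Phys.
{\bf 12}, 113049 (2010); V. Alba {\it et al.}, arXiv:1807.04179.
\end{thebibliography}

\end{document}
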